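\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newcommand{\ave}[1]{\langle #1\rangle}

\begin{document}

\title[Short proofs of $A_p$-$A_\infty$ estimates]{Short proofs of the weak and strong $A_p$-$A_\infty$ estimates for sparse operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions, of the sharp two-weight weak type estimate of Hyt\"onen and Li for sparse square functions and related operators. The main observation is that, over a sparse family, the weak type bound for the maximal operator remains true when the cubes are counted with multiplicity. This leads to one numerical inequality that covers all exponents, including the critical one. We also give a direct proof of the companion strong type estimate.
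\end{abstract}

\maketitle

\section{Introduction}

This note concerns two-weight bounds for the operators
\[
A_{\mathcal S}^r(f)=\Big(\sum_{Q\in\mathcal S}\ave{|f|}_Q^r\mathbf 1_Q\Big)^{\frac1r},
\qquad \ave{f}_Q:=\frac1{|Q|}\int_Qf,\qquad 0<r<\infty.
\]
The family $\mathcal S$ of dyadic cubes in $\mathbb R^n$ is always sparse: each $Q\in\mathcal S$ has a subset $E(Q)$ with $|E(Q)|\ge\frac12|Q|$, and these subsets do not overlap. Through sparse domination, the cases $r=1$ and $r=2$ control singular integrals and square functions.

For weights $w,\sigma$, that is, nonnegative locally integrable functions, the bounds are expressed by
\[
[w,\sigma]_{A_p}:=\sup_Q\ave{w}_Q\ave{\sigma}_Q^{p-1},
\qquad
[w]_{A_\infty}:=\sup_{Q:\,w(Q)>0}\frac1{w(Q)}\int_QM(\mathbf 1_Qw).
\]
All cubes, and the maximal operator $M$, are dyadic. Implicit constants depend only on $p$ and $r$, and $[w]_{A_\infty}^0$ means $1$ even if $[w]_{A_\infty}=\infty$.

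Hyt\"onen and Li \cite{HLi} proved two estimates of this mixed kind. The first goes back to Hyt\"onen and Lacey \cite{HLa} for $r=1$, and to Lacey and Li \cite{LL} in general.

\begin{Theorem}\label{thm:strong}
For $1<p<\infty$, $r>0$ and all weights $w,\sigma$,
\[
\|A_{\mathcal S}^r(\cdot\,\sigma)\|_{L^p(\sigma)\to L^p(w)}
\lesssim[w,\sigma]_{A_p}^{\frac1p}\Big([w]_{A_\infty}^{(\frac1r-\frac1p)_+}+[\sigma]_{A_\infty}^{\frac1p}\Big).
\]
\end{Theorem}

The second is the main theorem of \cite{HLi}, and our principal aim is to simplify its proof.

\begin{Theorem}\label{thm:main}
For $1<p<\infty$, $r>0$ with $r\ne p$, and all weights $w,\sigma$,
\[
\|A_{\mathcal S}^r(\cdot\,\sigma)\|_{L^p(\sigma)\to L^{p,\infty}(w)}
\lesssim[w,\sigma]_{A_p}^{\frac1p}[w]_{A_\infty}^{(\frac1r-\frac1p)_+}.
\]
\end{Theorem}

For $p>r$, the proof in \cite{HLi} linearizes the operator and invokes the two-weight testing theorem of Lacey, Sawyer and Uriarte-Tuero \cite{LSU}. The testing constant is then estimated, in two ranges of $p$, by a formula of Cascante, Ortega and Verbitsky \cite{COV} and Kolmogorov's inequality. For $p<r$, a different argument is taken from Lacey and Scurry \cite{LS}: one thins out $\mathcal S$ and divides it into layers on which $\ave{f\sigma}_Q\eqsim2^{-l}$. For $p\ge r$, this layer method produced logarithmic factors in \cite{LS} and in the work of Domingo-Salazar, Lacey and Rey \cite{DLR}; see also Nieraeth and Stockdale \cite{NS} for $p=1$.

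The closest earlier work, and the simplest previous proof that we know, is that of Gon\c{c}alves and Lorist \cite[Section~6]{GL}. Working in general filtered measure spaces, they obtain Theorem~\ref{thm:main} by the layer method, without testing conditions. They combine the layers with a maximal estimate, control the tail of the layer decomposition by an additional weighted counting lemma, and sum the remaining layers geometrically.

Our proof of Theorem~\ref{thm:main} has no layers, and hence no tail to control. It also uses no testing theorem, duality, thinning or maximal inequality. It rests on the following estimate, in which no $A_\infty$ characteristic appears.

\begin{Proposition}\label{prop:count}
For $1<p<\infty$, all weights $w,\sigma$, all $0\le f\in L^p(\sigma)$ and $\lambda>0$,
\[
\sum_{\substack{Q\in\mathcal S\\ \ave{f\sigma}_Q>\lambda}}w(Q)
\le\Big(\frac2\lambda\Big)^p[w,\sigma]_{A_p}\|f\|_{L^p(\sigma)}^p.
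\]
\end{Proposition}

With only the maximal cubes on the left, this would be the classical weak type bound for the maximal operator. The point is that all the cubes may be kept.

The tools behind the argument are familiar. Lacey and Scurry \cite{LS} give disjoint portions of $f$ to the cubes of a single layer. We do so for all cubes above the height $\lambda$ at once, by giving $Q$ a portion of mass proportional to $\lambda|Q|$ rather than to $\int_Qf\sigma$. The selection is the one used to show that Carleson families are sparse, as in Lerner and Nazarov \cite[Lemma~6.3]{LN}. To pass to Theorem~\ref{thm:main} we use the maximum principle and absorption argument of two-weight theory \cite{Sawyer,LSU}. Related good-$\lambda$ arguments for sparse operators appear in \cite{DFPR,NSS}; see the account in \cite[Section~3]{NS}. What we need of these tools is proved below.

We prove Proposition~\ref{prop:count} in Section~\ref{sec:count} and Theorem~\ref{thm:main} in Section~\ref{sec:weak}. The other two sections are complements: Section~\ref{sec:strong} proves Theorem~\ref{thm:strong}, again without a testing theorem, and Section~\ref{sec:end} reads off the known bounds for $p=r$ and $p=1$. By monotone convergence, we assume throughout that $\mathcal S$ is finite. We also take $f\ge0$ and $[w,\sigma]_{A_p}<\infty$. All sums over cubes run over members of $\mathcal S$.

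\section{Proof of Proposition~\ref{prop:count}}\label{sec:count}

For $Q\in\mathcal S$, sparseness gives $\sum_{Q'\subset Q}|Q'|\le2\sum_{Q'\subset Q}|E(Q')|\le2|Q|$, and so $\sum_{Q'\subsetneq Q}|Q'|\le|Q|$.

We go through the cubes $Q\in\mathcal S$ with $\ave{f\sigma}_Q>\lambda$, from the smallest to the largest, and choose pairwise disjoint sets $G(Q)\subset Q$ such that
\begin{equation}\label{eq:G}
\int_{G(Q)}f\sigma=\frac\lambda2|Q|.
\end{equation}
When we reach $Q$, the part of it that has not yet been used has $f\sigma$-mass at least
\[
\int_Qf\sigma-\frac\lambda2\sum_{Q'\subsetneq Q}|Q'|\ge\frac\lambda2|Q|.
\]
Since the measure $f\sigma\,dx$ has no atoms, $G(Q)$ can be chosen. By \eqref{eq:G} and H\"older's inequality,
\[
\Big(\frac\lambda2\Big)^pw(Q)
=\frac{w(Q)}{|Q|^p}\Big(\int_{G(Q)}f\sigma\Big)^p
\le\ave{w}_Q\ave{\sigma}_Q^{p-1}\int_{G(Q)}f^p\sigma.
\]
Summing over these cubes proves the proposition. \qed

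\section{Proof of Theorem~\ref{thm:main}}\label{sec:weak}

The $A_\infty$ characteristic enters only through the standard bound
\begin{equation}\label{eq:pack}
\sum_{Q\subset\Omega}w(Q)\le2[w]_{A_\infty}w(\Omega)
\end{equation}
for measurable sets $\Omega$. To see it, sum the following over the maximal cubes $R\in\mathcal S$ contained in $\Omega$:
\[
\sum_{Q\subset R}w(Q)\le2\sum_{Q\subset R}\ave{w}_Q|E(Q)|
\le2\int_RM(\mathbf 1_Rw)\le2[w]_{A_\infty}w(R).
\]

Normalize $f$ so that $2^p[w,\sigma]_{A_p}\|f\|_{L^p(\sigma)}^p=1$; if this quantity vanishes, there is nothing to prove. Put $s:=p/r$, $K:=2[w]_{A_\infty}$, and
\[
b_Q:=\ave{f\sigma}_Q^r,\qquad F:=\sum_Qb_Q\mathbf 1_Q,\qquad\Omega_t:=\{F>t\}.
\]
The number
\[
N:=\sup_{t>0}t^sw(\Omega_t)=\|A_{\mathcal S}^r(f\sigma)\|_{L^{p,\infty}(w)}^p
\]
is finite because $\mathcal S$ is finite. We have to show that $N\lesssim K^{(s-1)_+}$.

Let $x\in\Omega_{2t}$. The cubes $Q\ni x$ that are not contained in $\Omega_t$, if there are any, contribute at most $t$ to $F(x)$. Indeed, the smallest of them contains a point $y$ with $F(y)\le t$, and then all of them contain $y$. Hence the cubes contained in $\Omega_t$ contribute at least $t$, and this remains true if each $b_Q$ is replaced by $\min\{b_Q,t\}$. Thus
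\[
t\,\mathbf 1_{\Omega_{2t}}\le\sum_{Q\subset\Omega_t}\min\{b_Q,t\}\mathbf 1_Q.
\]
Dividing by $t$ and integrating against $w$, we get
\[
w(\Omega_{2t})\le\sum_{Q\subset\Omega_t}\min\Big\{\frac{b_Q}t,1\Big\}w(Q)
=\int_0^1\sum_{\substack{Q\subset\Omega_t\\ b_Q>tu}}w(Q)\,du.
\]
The last sum is at most $Kw(\Omega_t)\le KNt^{-s}$ by \eqref{eq:pack}. It is also at most $(tu)^{-s}$, by Proposition~\ref{prop:count} with $\lambda=(tu)^{1/r}$. Multiplying by $(2t)^s$ and taking the supremum over $t$ gives
\begin{equation}\label{eq:key}
N\le2^s\int_0^1\min\{KN,u^{-s}\}\,du,
\end{equation}
where the entry $KN$ is omitted if $K=\infty$.

\subsection{The case $p>r$}
Here $s>1$, and we may assume that $K<\infty$ and $N>0$. Extend the integral in \eqref{eq:key} to $(0,\infty)$ and split it at $u=(KN)^{-1/s}$. This gives $N\le2^ss'(KN)^{1-1/s}$, where $s'=s/(s-1)$. Therefore $N\le(2^ss')^sK^{s-1}$.

\subsection{The case $p<r$}
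Here $s<1$, and \eqref{eq:key} gives $N\le2^s\int_0^1u^{-s}\,du=2^s/(1-s)$. The proof of Theorem~\ref{thm:main} is complete. \qed

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}

We discard the cubes with $\sigma(Q)w(Q)=0$, which contribute nothing. For $v\in\{w,\sigma\}$ and $h\ge0$, write $\ave{h}_Q^v:=v(Q)^{-1}\int_Qhv$ and $M_vh:=\max_{Q\in\mathcal S}\ave{h}_Q^v\mathbf 1_Q$. The one outside result that we use is Doob's inequality,
\[
\|M_vh\|_{L^q(v)}\le q'\|h\|_{L^q(v)},\qquad1<q<\infty.
\]
Applying \eqref{eq:pack} to the level sets $\{H>t\}$ of a function $H\ge0$ and integrating in $t$, we also have
\begin{equation}\label{eq:carl}
\sum_Q\big(\inf_QH\big)v(Q)\le2[v]_{A_\infty}\int Hv.
\end{equation}
Let $\|f\|_{L^p(\sigma)}=1$.

\subsection{The case $p>r$}
Again put $s:=p/r$. We need a local estimate of Kolmogorov type, related to \cite[Lemma~5.2]{H}.

\begin{Lemma}\label{lem:local}
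If $p>r$ and $R\in\mathcal S$, then
\[
\sum_{Q\subset R}\ave{\sigma}_Q^rw(Q)\lesssim[w,\sigma]_{A_p}^{\frac1s}\sigma(R)^{\frac1s}w(R)^{\frac1{s'}}.
\]
\end{Lemma}

\begin{proof}
Both sides are homogeneous of degree $r$ in $\sigma$ and of degree $1$ in $w$. So we may assume that $\sigma(R)=w(R)$ and $[w,\sigma]_{A_p}=1$. Let $m_Q:=\max\{\ave{\sigma}_Q,\ave{w}_Q\}$. For $0\le\theta\le\min\{1,\frac r{p-1}\}$,
\[
\ave{\sigma}_Q^r\ave{w}_Q\le\ave{\sigma}_Q^{r-\theta(p-1)}\ave{w}_Q^{1-\theta}\le m_Q^{1+r-\theta p}.
\]
The two extreme values of $\theta$ give the bound $m_Q\min\{m_Q^r,m_Q^{-\delta}\}$, where $\delta:=\min\{p-r,\frac r{p-1}\}>0$.

The sum of $|Q|$ over the cubes $Q\subset R$ with $m_Q>2^k$ is at most twice the sum over the maximal ones. Hence it is at most $2^{1-k}(\sigma(R)+w(R))$. Collecting the cubes with $2^k<m_Q\le2^{k+1}$, we obtain
\[
\sum_{Q\subset R}\ave{\sigma}_Q^rw(Q)\lesssim\sum_{k\in\mathbb Z}\min\{2^{kr},2^{-k\delta}\}\,w(R)\lesssim w(R).\qedhere
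\]
\end{proof}

The rest is a level set version of the parallel stopping argument of Lacey, Sawyer, Shen and Uriarte-Tuero; see \cite[Section~6]{H}. By duality, it suffices to estimate
\[
\Lambda:=\int\big(A_{\mathcal S}^r(f\sigma)\big)^rgw
=\sum_Q(\ave{f}_Q^\sigma)^r\ave{g}_Q^w\ave{\sigma}_Q^rw(Q)
\]
for $g\ge0$ with $\|g\|_{L^{s'}(w)}=1$. Let $X$ and $Y$ be $M_\sigma f$ and $M_wg$ with their positive values rounded up to integer powers of $2$. Put $x_Q:=\min_QX$ and $y_Q:=\min_QY$. These numbers dominate $\ave{f}_Q^\sigma$ and $\ave{g}_Q^w$, and they can only increase as $Q$ shrinks.

Group the cubes by the value of the pair $(x_Q,y_Q)$, and let $\mathcal R$ consist of the maximal cubes of all the groups. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:tops}
\Lambda\lesssim[w,\sigma]_{A_p}^{\frac1s}\sum_{R\in\mathcal R}\big(x_R^p\sigma(R)\big)^{\frac1s}\big(y_R^{s'}w(R)\big)^{\frac1{s'}}.
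\end{equation}
Define $\mathcal F$ and $\mathcal G$ in the same way as $\mathcal R$, but grouping by $x_Q$ alone and by $y_Q$ alone. Then $\mathcal R\subset\mathcal F\cup\mathcal G$. Indeed, if $R\subsetneq R_1,R_2$ with $x_{R_1}=x_R$ and $y_{R_2}=y_R$, then by monotonicity the smaller of $R_1,R_2$ has the same pair of values as $R$.

The cubes of $\mathcal F$ with $x_R=2^k$ are disjoint subsets of $\{X\ge2^k\}$. This, \eqref{eq:carl} and Doob's inequality give
\[
\sum_{R\in\mathcal F}x_R^p\sigma(R)\le\sum_{k\in\mathbb Z}2^{kp}\sigma(\{X\ge2^k\})\lesssim1,
\qquad
\sum_{R\in\mathcal S}x_R^p\sigma(R)\lesssim[\sigma]_{A_\infty}.
\]
In the same way,
\[
\sum_{R\in\mathcal G}y_R^{s'}w(R)\lesssim1,
\qquad
\sum_{R\in\mathcal S}y_R^{s'}w(R)\lesssim[w]_{A_\infty}.
\]
Applying H\"older's inequality in \eqref{eq:tops} on $\mathcal F$ and on $\mathcal G$ separately, we find
\[
\Lambda\lesssim[w,\sigma]_{A_p}^{\frac1s}\Big([w]_{A_\infty}^{\frac1{s'}}+[\sigma]_{A_\infty}^{\frac1s}\Big).
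\]
It remains to take the supremum over $g$ and then the $r$th root.

\subsection{The case $p\le r$}
Since $\|\cdot\|_{\ell^r}\le\|\cdot\|_{\ell^p}$,
\[
\|A_{\mathcal S}^r(f\sigma)\|_{L^p(w)}^p\le\sum_Q\ave{f\sigma}_Q^pw(Q)
\le[w,\sigma]_{A_p}\sum_Q(\ave{f}_Q^\sigma)^p\sigma(Q).
\]
The last sum is $\lesssim[\sigma]_{A_\infty}$, by \eqref{eq:carl} with $H=(M_\sigma f)^p$ and Doob's inequality. \qed

\section{The weak type bounds for $p=r$ and $p=1$}\label{sec:end}

\subsection{The case $p=r$}
The derivation of \eqref{eq:key} is also valid for $s=1$. Since $K\ge2$ and $\log^+N\le N/e$, it gives
\[
N\le2\big(1+\log^+(KN)\big)\le2(1+\log K)+\frac2eN.
\]
Hence $N\le8(1+\log K)$, and so
\[
\|A_{\mathcal S}^p(\cdot\,\sigma)\|_{L^p(\sigma)\to L^{p,\infty}(w)}
\lesssim[w,\sigma]_{A_p}^{\frac1p}\big(1+\log[w]_{A_\infty}\big)^{\frac1p}.
\]
This is the bound of \cite{DLR}, in the two-weight form stated in \cite{GL}. Os\c{e}kowski \cite{O} has shown that the logarithm is sharp for $p=2$.

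\subsection{The case $p=1$}
Let $f\ge0$ be locally integrable, and choose the sets in \eqref{eq:G} with $\sigma=1$. Then
\[
\frac\lambda2w(Q)=\ave{w}_Q\int_{G(Q)}f\le\int_{G(Q)}fMw,
\]
so that $\sum_{\ave{f}_Q>\lambda}w(Q)\le\frac2\lambda\|f\|_{L^1(Mw)}$. With the normalization $2\|f\|_{L^1(Mw)}=1$, the argument of Section~\ref{sec:weak} now yields \eqref{eq:key} with $s=1/r$. Therefore
\[
\|A_{\mathcal S}^r(f)\|_{L^{1,\infty}(w)}\lesssim\|f\|_{L^1(Mw)}\cdot
\begin{cases}
[w]_{A_\infty}^{(\frac1r-1)_+},&r\ne1,\\
1+\log[w]_{A_\infty},&r=1.
\end{cases}
\]
This recovers the dyadic case of \cite[Theorem~B(ii)]{GL}, which for $r<1$ answered a question from \cite{NS}.

\end{document}
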